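\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Brn}{\operatorname{Br}_{\rm nr}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\alb}{\operatorname{alb}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dlog}{\operatorname{dlog}}
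\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\X}{{\mathcal X}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\BB}{{\mathbf B}}
\newcommand{\II}{{\mathbf I}}

\title{The orders of the Brauer group and the Tate-Shafarevich group in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of arbitrary dimension over a global field. We prove an exact formula which compares the order of the Brauer group of a regular proper model of $X$ with the order of the Tate-Shafarevich group of the Picard variety of $X$. The formula includes the $p$-part in characteristic $p$, and it holds over number fields. It remains true for the unramified Brauer group when no regular model is known, and as an identity of Euler characteristics when the groups are not known to be finite. We also show that Geisser's finiteness criterion does not require a regular model.
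\end{abstract}

\section{Introduction}
Let $K$ be a global field of characteristic $p\geq 0$ with separable closure $K^s$ and Galois group $G$. Let $X$ be a smooth, projective, geometrically connected variety of dimension $d\geq 1$ over $K$. We write $X^s$ and $X_v$ for its base change to $K^s$ and to the completion $K_v$ at a place $v$. Let $A=(\Pic^0_X)_{\rm red}$ be the Picard variety and $B=A^t$ the Albanese variety. The unramified Brauer group $\Brn=\Brn(K(X))$ is the intersection of the groups $\Br(O)$ over all discrete valuation rings $O$ with fraction field $K(X)$, whether or not they contain $K$. If $X$ has a regular proper model $\X$ over the ring of integers of $K$, or over the complete curve with function field $K$, then $\Brn=\Br(\X)$ by purity \cite{ces}.

For $d=1$, Artin and Grothendieck \cite[\S 4]{brauerIII} showed that $\Br(\X)$ and $\Sh(A)$ differ by finite groups. Completing work of Milne, Gonz\'alez-Avil\'es and Liu-Lorenzini-Raynaud, Geisser \cite{gsurface} proved that
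\begin{equation}\label{curveformula}
|\Br(\X)|\,\alpha^2\delta^2=|\Sh(A)|\prod_v\alpha_v\delta_v
\end{equation}
if the groups are finite and $K$ has no real places. Here $\delta$ is the index of $X$, $\alpha=[A(K):\Pic^0(X)]$, and $\delta_v,\alpha_v$ are the same invariants of $X_v$.

For arbitrary $d$, $p>0$, and in the presence of a regular model, Geisser \cite[Thm.~1.1]{geisser} proved that the finiteness of $\Br(\X)$ is equivalent to the finiteness of $\Sh(B)$ together with Tate's conjecture for divisors on $X$. He also found an order formula \cite[Thm.~1.2]{geisser}. That formula holds up to a power of $p$, requires a further finiteness hypothesis, and contains the kernel of $H^{2d+1}_{\rm et}(X,\Z(d))\to\prod_vH^{2d+1}_{\rm et}(X_v,\Z(d))$ in place of $\Br(\X)$. Earlier, Gonz\'alez-Avil\'es \cite{ga} had compared $\Sh(A)$ with a certain subgroup of $\Br(X)$. The best results on $\Br(\X)$ itself are due to Qin \cite{qin1,qin2} and Li-Qin \cite{lq}: the sequence
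$$0\to\Sh(A)\to\Br(\X)\to\Br(X^s)^G\to0$$
is exact up to finite groups away from $p$, and up to groups of finite exponent at $p$. It cannot be exact up to finite groups at $p$, because $\Br(X^s)^G$ may be infinite of finite exponent \cite{skoro}. Qin asks for a formula for the discrepancy in this sequence \cite[Rem.~1.3]{qin1}. We replace its last term by a Selmer group $N$, and then determine the discrepancy exactly.

We first list the terms of the formula. Let $\NS=\Pic(X^s)/A(K^s)$, and let $\alpha$ and $\gamma$ be the orders of the cokernels of
$$\Pic^0(X)\to A(K),\qquad \Pic(X)\to\NS^G .$$
For a finite place $v$ put $Z_v=\CH_0(X_v)$ and $B_v=B(K_v)$. For an infinite place, let $Z_v\subseteq\CH_0(X_v)$ be the group of norms from $\mathbb C$, and put $B_v=\pi_0(B(K_v))$. Let $Z_v^0\subseteq Z_v$ be the subgroup of degree zero. We let $\delta_v$ and $\beta_v$ be the orders of the cokernels of
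$$\deg:Z_v\to\Z,\qquad \alb:Z_v^0\to B_v,$$
and we let $T_v$ be the kernel of $\alb$.

The global analogs of $\delta_v$ and $\beta_v$ are defined by the Brauer-Manin pairing $\Br(X)\times\prod_vZ_v\to\Q/\Z$. Call an integer $n$ \emph{unobstructed} if every finite subgroup of $\Br(X)$ is orthogonal to some family $(z_v)$ with $\deg z_v=n$ for all $v$. Call a point $(a_v)\in\prod_vB_v$ \emph{unobstructed} if every finite subgroup of $\Br(X)$ is orthogonal to some family $(z_v)$ with $z_v\in Z_v^0$ and $\alb z_v=a_v$ for all $v$. Such points lie in the annihilator $S\subseteq\prod_vB_v$ of $H^1(K,A)$, which is the profinite completion of $B(K)$ if $\Sh(A)$ is finite. Let $\delta$ be the index of the unobstructed integers in $\Z$, and $\beta$ the index of the unobstructed points in $S$.

Finally, following \cite{stoll}, let $\Br_{1/2}(X)\subseteq\Br(X)$ consist of the classes which vanish on $X^s$ and whose image in $H^1(K,\Pic(X^s))$ comes from $H^1(K,A)$. This group is orthogonal to every $T_v$, and we put
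$$N=\{b\in\Br(X)/\Br_{1/2}(X)\mid b\text{ is orthogonal to }T_v\text{ for all }v\}.$$
The group $N$ is cut out by local conditions from pieces of $H^1(K,\NS)$ and $\Br(X^s)^G$, and it vanishes for curves. Proposition \ref{describeN} describes it in terms of the cycle map.

\begin{theorem}\label{order}
The numbers $\alpha,\beta,\gamma,\delta,\beta_v,\delta_v$ are finite, and $\beta_v=\delta_v=1$ for almost all $v$. The group $\Brn$ is finite if and only if $\Sh(A)$ and $N$ are finite, and in this case
$$|\Brn|\cdot\alpha\beta\gamma\delta=|\Sh(A)|\cdot|N|\cdot\prod_v\beta_v\delta_v .$$
\end{theorem}

No prime is excluded, and real places are allowed. The theorem follows from a statement without any finiteness hypothesis. The Euler characteristic in it is defined in Section \ref{pre}; it equals $|\Brn|/(|\Sh(A)|\,|N|)$ when the groups are finite.

\begin{theorem}\label{euler}
There is a canonical sequence
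$$0\to\Sh(A)\to\Brn\to N\to0$$
which is defined and exact modulo finite groups. Its Euler characteristic is $(\alpha\beta\gamma\delta)^{-1}\prod_v\beta_v\delta_v$, and the order of the cokernel of $\Brn\to N$ divides $\beta\delta$.
\end{theorem}

The finiteness of $N$ is governed by Tate's conjecture.

\begin{theorem}\label{finite}
The groups $\Brn$ and $N$ have finite $m$-torsion for every $m\geq1$. The map $N\to\Br(X^s)^G$ has finite kernel, and its cokernel has finite exponent. If $p>0$, then $N$ is finite if and only if Tate's conjecture for divisors holds for $X$. Hence, for $p>0$, $\Brn$ is finite if and only if this conjecture holds and $\Sh(B)$ is finite.
\end{theorem}

The assertion on the cokernel and the link with Tate's conjecture are taken from \cite{lq}. What we add is the finiteness of the $p$-torsion without a regular model, which turns finite exponent into finiteness.

For $K$ without real places, one would like to replace $\delta$ by the index $\delta_{\rm cl}$ of $X$, and $\beta$ by the order $\beta_{\rm cl}$ of the cokernel of $\CH_0(X)^0\to B(K)$. We cannot do this in general. It follows from the local-global conjecture for zero-cycles of Colliot-Th\'el\`ene-Sansuc and Kato-Saito (see \cite{saito,ct}), in the form \eqref{conjE} below.

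\begin{proposition}\label{classical}
Assume that $K$ has no real places and that $\Sh(A)$ is finite. Then $\delta$ divides $\delta_{\rm cl}$ and $\beta$ divides $\beta_{\rm cl}$. Both divisibilities are equalities if the complex
\begin{equation}\label{conjE}
\Br(X)\to\bigoplus_v\Br(X_v)/Z_v^\perp\to\Hom(\CH_0(X),\Q/\Z)
\end{equation}
is exact. This is the case for $d=1$, and then Theorem \ref{order} becomes \eqref{curveformula}.
\end{proposition}

The proof of Theorem \ref{euler} filters local zero-cycles by the degree and the Albanese map, and compares this filtration with $\Br(K)\to\Br_{1/2}(X)\subseteq\Br(X)$. Apart from class field theory, the only duality needed is that for abelian varieties, which is known at all primes. The terms $\beta_v$ and $\beta$ are controlled by a single curve in $X$. The idea of restricting Brauer classes to curves comes from Colliot-Th\'el\`ene and Skorobogatov \cite{ctsk}, and it is also used in \cite{qin1,qin2,lq}.

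\medskip
Cohomology is \'etale or Galois cohomology. We write $M^*$ for the Pontrjagin dual of a compact or discrete abelian group, $M[m]$ for its $m$-torsion, and $M\{l\}$ for its $l$-primary torsion.

\section{Brauer groups and zero-cycles}\label{pre}
Let $F$ be a global or local field containing $K$, and let $\Br_1(X_F)$ be the kernel of $\Br(X_F)\to\Br(X_{F^s})$. Since $H^3(F,\Gm)=0$, the Hochschild-Serre spectral sequence gives an exact sequence
\begin{multline}\label{hs}
0\to\Pic(X_F)\to H^0(F,\Pic(X_{F^s}))\to\Br(F)\\
\to\Br_1(X_F)\to H^1(F,\Pic(X_{F^s}))\to0 .
\end{multline}
We call $b\in\Br_1(X_F)$ a \emph{lift} of $h\in H^1(F,A)$ if $b$ and $h$ have the same image in the last group. Thus every $h$ has a lift, and $\Br_{1/2}(X_F)$ is the group of all lifts. If $X$ is a curve, then $\Br_{1/2}(X_F)=\Br(X_F)$, because $\Br(X_{F^s})=0$ \cite[Cor.~5.8]{brauerIII} and $H^1(F,\Z)=0$.

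Put
$$D_1=\ker(\Br(K)\to\Br(X)),\qquad D_2=\ker\big(H^1(K,A)\to H^1(K,\Pic(X^s))\big).$$
These torsion groups are the cokernels of $\Pic(X)\to\Pic(X^s)^G$ and of $\Pic(X^s)^G\to\NS^G$. They are finite because $A(K)$ and $\NS$ are finitely generated. Filtering $\Pic(X^s)^G$ by $A(K)$ shows that $\alpha$ and $\gamma$ are finite and that
\begin{equation}\label{alphagamma}
|D_1|\cdot|D_2|=\alpha\gamma .
\end{equation}

Tate's pairing $H^1(F,A)\times B(F)\to\Br(F)$ sends $(h,a)$ to the boundary of $h$ for the extension of $A$ by $\Gm$ defined by $a$. The following compatibility goes back to Lichtenbaum \cite{licht} and Manin \cite{manin}. We recall the argument to show that it works in any characteristic.

\begin{lemma}\label{compat}
If $b$ is a lift of $h\in H^1(F,A)$ and $z$ is a zero-cycle of degree zero on $X_F$, then $b(z)\in\Br(F)$ is, up to a universal sign, the Tate pairing of $h$ and $\alb z$.
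\end{lemma}

\begin{proof}
Write $z=\sum n_xx$ on $X'=X_{F^s}$. Let $\mathcal R$ be the group of rational functions on $X'$ which are units at the points $x$, and $\mathcal D$ the group of divisors avoiding these points. The complex $\mathcal R\to\mathcal D$ represents $\tau_{\leq1}R\Gamma(X',\Gm)$, so its second hypercohomology over $F$ is $\Br_1(X_F)$. Evaluation at $z$ is induced by
$$\mathcal R\to(F^s)^\times,\qquad f\mapsto\prod_x{\rm Nm}_{k(x)/F^s}(f(x))^{n_x}.$$
This map kills the constants, as $\deg z=0$. We can therefore push out the sequence
$$0\to\mathcal R/(F^s)^\times\to\mathcal D\to\Pic(X')\to0$$
along it, and $\pm b(z)$ is the boundary of the class of $b$ in $H^1(F,\Pic(X'))$ for the push-out. The push-out classifies line bundles $M$ together with a non-zero vector in the line $\bigotimes_x{\rm Nm}_{k(x)/F^s}(M|_x)^{\otimes n_x}$. As $M$ runs through $A$, these lines form the line bundle $\alb z\in A^t(F)$. Hence over $A(F^s)$ the push-out is the extension defined by $\pm\alb z$.
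\end{proof}

We normalize Tate's pairing so that the sign is $+$. We write $\langle\ ,\ \rangle$ for both pairings followed by the local invariant, and also for their sums over all places. A class $b\in\Br(X)$ is orthogonal to $Z_v$ for all infinite $v$. It is also orthogonal to $Z_v$ for almost all finite $v$, because it extends to a proper model over the ring of integers $\OO_v$ of $K_v$ for almost all $v$, and the ring of integers of a local field has trivial Brauer group.

\subsection{Duality}
By Tate's local duality, the compact group $B_v$ is dual to $H^1(K_v,A)$ for every $v$, including the $p$-part \cite[I~3.4, I~3.7, III~7.8]{adt}. Hence $\BB=\prod_vB_v$ is dual to $\bigoplus_vH^1(K_v,A)$, and by the definition of $S$ we have
\begin{equation}\label{dualS}
(\BB/S)^*=H^1(K,A)/\Sh(A).
\end{equation}
We use the Cassels-Tate sequence in the form of Gonz\'alez-Avil\'es and Tan \cite{gt}: \emph{$S$ is the image of the inverse limit of the Selmer groups of $B$, which is an extension of the Tate module of $\Sh(B)$ by the profinite completion $B(K)^\wedge$. If $\Sh(B)$ is finite, then $B(K)^\wedge\cong S$.} The $m$-torsion of a Tate-Shafarevich group is finite for all $m$ \cite[I~6.7]{adt}, \cite{milnep}. It follows that $S/mS$ is finite. Since $A$ and $B$ are isogenous, it also follows that $\Sh(A)$ is finite if and only if $\Sh(B)$ is.

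\begin{lemma}\label{correct}
Let $\Phi\times M\to\Q/\Z$ be a pairing of abelian groups with $\Phi$ finite. Every character of $\Phi$ which vanishes on the annihilator $M^\perp$ is given by pairing with an element of $M$.
\end{lemma}

\begin{proof}
The image of $M$ in $(\Phi/M^\perp)^*$ has trivial annihilator, so it is the whole group.
\end{proof}

For a homomorphism $\varphi$ with finite kernel and cokernel, put $\ind\varphi=|\coker\varphi|/|\ker\varphi|$. This is multiplicative in compositions. Suppose we are given $g:M\to M''$ with finite cokernel, and homomorphisms $M'\to E'\leftarrow\ker g$ with finite kernels and cokernels. These data define a sequence $0\to M'\to M\to M''\to0$ which is exact modulo finite groups. Its \emph{Euler characteristic} is
$$\chi=\frac{\ind(M'\to E')}{\ind(\ker g\to E')\cdot|\coker g|}.$$
Clearly $M$ is finite if and only if $M'$ and $M''$ are, and then $\chi=|M|/(|M'|\,|M''|)$.

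\subsection{An auxiliary curve}
For the following lemma compare \cite{gabber}.

\begin{lemma}\label{curve}
There is a smooth, projective, geometrically connected curve $\Gamma\subseteq X$ whose Jacobian $J$ maps smoothly onto $B$ with connected kernel.
\end{lemma}

\begin{proof}
Suppose $d\geq2$, and let $\bar K$ be an algebraic closure of $K$. By Serre duality, and Serre vanishing applied to a Poincar\'e bundle, for $n\gg0$ we have $H^1(X_{\bar K},M(-n))=0$ for all $M\in A(\bar K)$. Let $Y\subset X$ be a smooth hypersurface section of degree $n$; it is geometrically connected. Taking $M=\OO_X$, we see that $A\to\Pic_Y$ is injective on Lie algebras. If $M\in A(\bar K)$ is trivial on $Y$, then a trivializing section lifts to $X$. An algebraically trivial line bundle with a non-zero section is trivial, so $M=\OO_X$. Hence $A\to(\Pic^0_Y)_{\rm red}$ is a closed immersion.

By induction we find a curve $\Gamma$ such that $A\to\Pic^0_\Gamma$ is a closed immersion. If $A'$ is the quotient, then the dual sequence $0\to A'^t\to J\to B\to0$ of abelian varieties is exact.
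\end{proof}

We fix $\Gamma$, and a finite separable extension $L/K$ without real places such that $\Gamma(L)\neq\emptyset$. Let $J'$ be the Weil restriction of $J_L$ to $K$. The norm $J'\to J$ is geometrically the sum map $J^{[L:K]}\to J$. Therefore the composition
$$\pi:J'\to J\to B$$
is again smooth and surjective with connected kernel. For finite $v$ we have $J'(K_v)=\prod_{w|v}\Pic^0(\Gamma_{L_w})$, so push-forward of zero-cycles gives a homomorphism
$$\zeta_v:J'(K_v)\to Z_v^0\qquad\text{with}\qquad\alb\circ\,\zeta_v=\pi .$$

\section{The local situation}
\subsection{The local invariants}
Let $I_v=\alb(Z_v^0)\subseteq B_v$, so that $I_v\cong Z_v^0/T_v$ and $\beta_v=[B_v:I_v]$. For infinite $v$ we have $I_v=0$ and $\delta_v=[\mathbb C:K_v]$, and $B_v$ is finite and killed by $\delta_v$.

\begin{proposition}\label{local}
1) The subgroup $I_v$ is open in $B_v$, and $\beta_v=\delta_v=1$ for almost all $v$.

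2) If $b\in\Br(X_v)$ is orthogonal to $T_v$, then the character of $I_v$ defined by $b$ is continuous.
\end{proposition}

\begin{proof}
We can assume that $v$ is finite.

1) Since $\pi$ is smooth, the map $J'(K_v)\to B(K_v)$ is open, and its image lies in $I_v$. For almost all $v$, $\pi$ extends to a smooth surjection of abelian schemes over $\OO_v$ with connected fibers. It is then surjective on $\OO_v$-points by Lang's theorem and Hensel's lemma, so $\beta_v=1$. By the Lang-Weil estimates and Hensel's lemma, $X(K_v)\neq\emptyset$ for almost all $v$.

2) For $w|v$, the restriction of $b$ to the curve $\Gamma_{L_w}$ is a lift of some $h_w\in H^1(L_w,J^t)$. By Lemma \ref{compat} we have $\langle b,\zeta_v(j)\rangle=\sum_w\langle h_w,j_w\rangle$ for $j=(j_w)\in J'(K_v)$. This vanishes on an open subgroup of $J'(K_v)$, whose image in $I_v$ is open.
\end{proof}

\subsection{Unramified classes}
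We next identify $\Brn$ with the annihilator of the local zero-cycles. For a regular model over a $p$-adic field, the corresponding statement is due to Colliot-Th\'el\`ene-Saito \cite{cts} and Saito-Sato \cite{ss}. For positive characteristic see Lucchini Arteche \cite{la} and Krishna-Majumder \cite{km}. We need a version which does not refer to a proper model, and we include a direct argument in positive characteristic.

\begin{lemma}\label{arcs}
Let $k$ be a finite field of characteristic $p$, $O=k[[x_0,\dots,x_n]]$, and $R=O[1/x_0]$. Let $b\in\Br(R)$. Assume that $\rho^*b=0$ in $\Br(k((s)))$ for every local $k$-algebra homomorphism $\rho:O\to k[[s]]$ with $\rho(x_0)\neq0$. Then $b=0$.
\end{lemma}

\begin{proof}
The classes satisfying the hypothesis form a torsion group, so we can assume that $b$ is killed by a prime $l$. Note that $\Br(O)=0$. Let $\rho_0$ send $x_0$ to $s$ and the other $x_i$ to $0$. If $l\neq p$, then $b$ is determined by its residue in $H^1(O/x_0,\Z/l)=H^1(k,\Z/l)$, and this is the residue of $\rho_0^*b=0$.

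Let $l=p$. Then $\Br(R)[p]$ is, functorially, the cokernel of $1-C^{-1}:\Omega^1_R\to\Omega^1_R/dR$, where $C$ is the Cartier operator. The invariant of the class of $\omega\in\Omega^1_{k((s))}$ is ${\rm Tr}_{k/\F_p}{\rm Res}\,\omega$. Represent $b$ by a form
$$\omega=\sum_mx^m\sum_{i=0}^n\lambda_{m,i}\dlog x_i .$$
Here $m\in\Z\times\Z_{\geq0}^n$ with $m_0$ bounded below, $\lambda_m\in k^{n+1}$, and $\lambda_{m,i}=0$ if $i>0$ and $m_i=0$. Call a term polar if $m_0<0$. The operator $C^{-1}$ replaces $(m,\lambda_{m,i})$ by $(pm,\lambda_{m,i}^p)$. So the sum of the polar terms with $p|m$ can be replaced by a form whose pole order is smaller by a factor of $p$. After finitely many steps no such terms remain. The sum of the polar terms with $\lambda_m\in k\cdot m$ lies in $dR$, and we discard it. Let $M$ be the set of exponents of the remaining polar terms.

Suppose $M\neq\emptyset$, and let $\mu$ be its lexicographically smallest element. Choose positive integers $w_n,\dots,w_0$ successively such that $w_i>\sum_{r>i}w_r\mu_r$ for all $i$. Then $j=-w\cdot\mu$ is positive, and $w\cdot m>-j$ for every other exponent $m$ occurring in $\omega$. The class of $w$ modulo $p$ can be prescribed, and $\mu\not\equiv0\bmod p$, so we can arrange that $p\nmid j$. For $u\in k^{n+1}$ put $\rho_u(x_i)=s^{w_i}(1+u_is^j)$. The term with exponent $m$ pulls back to
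$$s^{w\cdot m}\big(1+(m\cdot u)s^j+\cdots\big)\big(\lambda_m\cdot w+j(\lambda_m\cdot u)s^j+\cdots\big)\dlog s .$$
For $m\neq\mu$ its residue does not depend on $u$. For $m=\mu$ the residue is $\big((\lambda_\mu\cdot w)\mu+j\lambda_\mu\big)\cdot u$. This is a non-zero linear form in $u$, because $\lambda_\mu\notin k\cdot\mu$. Hence the invariant of $\rho_u^*b$ is not constant in $u$, contrary to the hypothesis.

Thus $M=\emptyset$. Forms in $\Omega^1_O$ give classes in $\Br(O)=0$, so we can take $\omega=f\dlog x_0$ with $f\in O$. From $\rho_0^*b=0$ we get ${\rm Tr}_{k/\F_p}f(0)=0$. By Hensel's lemma $f=g-g^p$ with $g\in O$, so $b=0$.
\end{proof}

\begin{proposition}\label{unram}
Let $v$ be a finite place. Let $\U$ be a regular flat $\OO_v$-scheme of finite type whose reduced special fiber $V$ is regular, and let $U$ be its generic fiber. If $b\in\Br(U)$ vanishes at every closed point of $U$, then $b\in\Br(\U)$.
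\end{proposition}

\begin{proof}
Let $O$ be the henselization of $\U$ at a closed point of $V$, and let $t\in O$ be an equation for $V$. We claim that $b$ vanishes in $\Br(O[1/t])$. If $p=0$, then by \cite[Cor.~3.2.3]{ss} and purity \cite{ces}, a class in $\Br(O[1/t])$ which vanishes at all closed points lies in $\Br(O)=0$. If $p>0$, write the completion as $\hat O=k[[x_0,\dots,x_n]]$ with $x_0=t$. Each $\rho$ as in Lemma \ref{arcs} makes $k((s))$ a finite extension of $K_v$, so it maps $\Spec k((s))$ to a closed point of $U$. Hence $b$ vanishes over $\hat O[1/t]$, and by Artin approximation it vanishes over $O[1/t]$.

Let $j:U\to\U$ be the inclusion. By the claim, $b$ maps to zero in $H^0(\U,R^2j_*\Gm)$. Since $R^1j_*\Gm=0$, it lies in $H^2(\U,j_*\Gm)$. The sequence $0\to\Gm\to j_*\Gm\to\Z_V\to0$ shows that the obstruction to extending $b$ is an element of $H^2(V,\Z)=H^1(V,\Q/\Z)$. By the claim this element vanishes at every closed point of $V$, so it is zero by Chebotarev's theorem.
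\end{proof}

\begin{theorem}\label{nr}
The group $\Brn$ consists of the classes in $\Br(X)$ which are orthogonal to $Z_v$ for all $v$.
\end{theorem}

\begin{proof}
The condition says that the class vanishes at all closed points of $X_v$, for all finite $v$.

Let $b\in\Brn$; it lies in $\Br(X)$ by purity. Let $F/K_v$ be finite and $x\in X(F)$. Evaluation of $b$ is locally constant on the manifold $X(F)$ \cite[Prop.~8.2.9]{poonen}. There are only countably many proper closed subvarieties of $X$, and their $F$-points are nowhere dense. By Baire's theorem we can therefore assume that $x$ lies over the generic point of $X$. Then $K(X)\cap\OO_F$ is a discrete valuation ring of $K(X)$, so $b(x)\in\Br(\OO_F)=0$.

Conversely, let $b$ satisfy the condition, and let $O$ be a discrete valuation ring of $K(X)$. If $K\subseteq O$, then $b\in\Br(O)$ because $X$ is proper. Otherwise $o=O\cap K$ is the local ring of a finite place $v$. Let $R$ be the completion of $O$ and $t$ a uniformizer. It suffices to show that the image of $b$ in $\Br(R[1/t])$ lies in $\Br(R)$, because an Azumaya order in the completion of a central simple algebra meets that algebra in an Azumaya order.

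The ring $R$ is a filtered colimit, along local homomorphisms, of regular local rings $R_i$ essentially of finite type over $\Z$. For $p>0$ this follows from Popescu's theorem \cite{popescu} that a regular homomorphism of noetherian rings is a filtered colimit of smooth ones. For $p=0$, write $R=W[[t]]/(\epsilon)$ with $W$ a Cohen ring and $\epsilon$ an Eisenstein polynomial. Apply Popescu's theorem to $\Z\to W[[t]]$, localize, and divide by $\epsilon$, which is part of a regular system of parameters.

Let $\X_o$ be any projective model of $X$ over $o$. For large $i$, the map $\Spec R\to\X_o$ factors through $\Spec R_i$, the element $t$ comes from some $t_i\in R_i$, and a uniformizer of $o$ is a unit times a power of $t_i$. The element $t_i$ is not in the square of the maximal ideal, so $R_i/t_i$ is regular. After spreading out $R_i$ and extending scalars from $o$ to $\OO_v$, we obtain a factorization $\Spec R\to\U\to\X_o$ with $\U$ as in Proposition \ref{unram}. The pull-back of $b$ vanishes at all closed points of the generic fiber of $\U$. Hence it extends to $\U$, and therefore to $R$.
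\end{proof}

\section{Proof of Theorems \ref{order} and \ref{euler}}
By Proposition \ref{local}, $\II=\prod_vI_v$ is an open subgroup of $\BB$ of index $\prod_v\beta_v$. Put $S_0=S\cap\II$, and let $S_1$ be the group of unobstructed points. By Lemma \ref{compat} we have $S_1\subseteq S_0$. Let $\delta_0$ be the least common multiple of the $\delta_v$.

\begin{lemma}
The numbers $\delta$ and $\beta=[S:S_1]$ are finite.
\end{lemma}

\begin{proof}
If $x$ is a closed point of $X$, then $2x$ defines an element of $\prod_vZ_v$ which is orthogonal to $\Br(X)$. Hence $\delta$ is finite.

Choose $\iota:B\to J$ such that $B\to J\to B$ is multiplication by some $m>0$, and let $n=[L:K]$. Given $a\in S$, put $z_v=\zeta_v((\iota a_v)_{w|v})$ for finite $v$, and $z_v=0$ for infinite $v$. Then $\alb z_v=mn\,a_v$ for all $v$; at real places this holds because $n$ is then even. The restriction to $\Gamma_L$ of a class $b\in\Br(X)$ is a lift of some $h\in H^1(L,J^t)$. Since $L$ has no real places, Lemma \ref{compat} and the projection formula give
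$$\langle b,z\rangle=\sum_v\sum_{w|v}\langle h,\iota a_v\rangle_w=\langle{\rm cor}_{L/K}(\iota^th),a\rangle=0 .$$
Hence $mnS\subseteq S_1$, and $S/mnS$ is finite.
\end{proof}

Let $\tilde E\subseteq\Br(X)$ be the group of classes orthogonal to $Z_v^0$ for all $v$, and let $E$ be its quotient by the image of $\Br(K)$. By Theorem \ref{nr} we have natural maps
$$\Brn\stackrel{\varphi}{\longrightarrow}E\stackrel{\psi}{\longrightarrow}N .$$
We analyze $\varphi$ with the degree and $\psi$ with the Albanese map.

\subsubsection*{The degree}
Let $D$ be the group of $c\in\Br(K)$ with $\delta_v\inv_vc=0$ for all $v$. By class field theory, $D$ is the kernel of the surjection
\begin{equation}\label{summap}
\bigoplus_v\Br(K_v)[\delta_v]=\bigoplus_v\delta_v^{-1}\Z/\Z\longrightarrow\delta_0^{-1}\Z/\Z .
\end{equation}
Hence $|D|=\delta_0^{-1}\prod_v\delta_v$.

\begin{proposition}\label{first}
There is an exact sequence
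$$0\to D_1\to D\to\Brn\stackrel{\varphi}{\longrightarrow}E\to(\delta_0\Z/\delta\Z)^*\to0 .$$
\end{proposition}

\begin{proof}
By Theorem \ref{nr}, $D$ is the inverse image of $\Brn$ in $\Br(K)$. This gives exactness at $D_1$, $D$ and $\Brn$.

For $b\in\tilde E$ and $n\in\delta_0\Z$, choose $z\in\prod_vZ_v$ with $\deg z_v=n$ for all $v$, and put $e_b(n)=\langle b,z\rangle$. This does not depend on $z$. It vanishes for $b\in\Brn$, and by the reciprocity law also for constant $b$. So we obtain a map $e:E\to(\delta_0\Z)^*$ with $e\varphi=0$.

Suppose $e_b=0$. There are $c_v\in\Br(K_v)$, almost all zero, such that $\langle b,z_v\rangle=\deg z_v\cdot\inv_vc_v$ for all $z_v\in Z_v$. The assumption says that $\delta_0\sum_v\inv_vc_v=0$. We are free to change $c_v$ by an element killed by $\delta_v$, so by \eqref{summap} we can achieve $\sum_v\inv_vc_v=0$. Then $(c_v)$ comes from some $c\in\Br(K)$, and $b-c\in\Brn$. This proves exactness at $E$.

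It remains to show that the annihilator of $e(E)$ in $\delta_0\Z$ is $\delta\Z$. An unobstructed integer clearly lies in the annihilator. Conversely, let $n$ lie in the annihilator, let $z$ be a family of degree $n$, and let $\Phi\subseteq\Br(X)$ be a finite subgroup. The character $\langle-,z\rangle$ of $\Phi$ vanishes on $\Phi\cap\tilde E$, which is the annihilator of $\bigoplus_vZ_v^0$. By Lemma \ref{correct} we can subtract an element of $\bigoplus_vZ_v^0$ from $z$ to make it orthogonal to $\Phi$. Thus $n$ is unobstructed.
\end{proof}

\subsubsection*{The Albanese map}
Let $H\subseteq H^1(K,A)$ be the annihilator of $\II$.

\begin{proposition}\label{second}
There are exact sequences
\begin{gather*}
0\to\Sh(A)\to H\to(\BB/(S+\II))^*\to0,\\
0\to D_2\to H\to E\stackrel{\psi}{\longrightarrow}N\to(S_0/S_1)^*\to0 .
\end{gather*}
\end{proposition}

\begin{proof}
The first sequence follows from \eqref{dualS}.

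By \eqref{hs}, taking lifts identifies $H^1(K,A)/D_2$ with the quotient of $\Br_{1/2}(X)$ by the image of $\Br(K)$. By Lemma \ref{compat}, a lift of $h$ lies in $\tilde E$ if and only if $h\in H$. Hence $D_2\subseteq H$ and $H/D_2\cong\ker\psi$.

Let $\tilde N\subseteq\Br(X)$ be the inverse image of $N$. For $b\in\tilde N$ and $a\in\II$, choose $z\in\prod_vZ_v^0$ with $\alb z=a$, and put $\theta_b(a)=\langle b,z\rangle$. This is well defined because $b$ is orthogonal to the $T_v$. Only finitely many places contribute, so $\theta_b$ is a continuous character of $\II$ by Proposition \ref{local}. It is zero if and only if $b\in\tilde E$. If $b$ is a lift of $h$, then $\theta_b=\langle h,-\rangle$, which vanishes on $S_0$. Restricting to $S_0$ we thus obtain a map $\theta:N\to S_0^*$ with $\theta\psi=0$.

Suppose that $\theta_b$ vanishes on $S_0$. The compact group $\II/S_0$ is a closed subgroup of $\BB/S$, so $\theta_b$ extends to a continuous character of $\BB/S$. By \eqref{dualS} this character is given by some $h\in H^1(K,A)$. Subtracting a lift of $h$ from $b$ gives an element of $\tilde E$. This proves exactness at $N$.

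It remains to show that the annihilator of $\theta(N)$ in $S_0$ is $S_1$. An unobstructed point clearly lies in the annihilator. Conversely, let $a=\alb z$ lie in the annihilator, and let $\Phi\subseteq\Br(X)$ be a finite subgroup. The character $\langle-,z\rangle$ of $\Phi$ vanishes on $\Phi\cap\tilde N$, which is the annihilator of $\bigoplus_vT_v$. By Lemma \ref{correct} we can subtract an element of $\bigoplus_vT_v$ from $z$ to make it orthogonal to $\Phi$. This does not change $\alb z$, so $a\in S_1$.
\end{proof}

\subsubsection*{Counting orders}
Let $g=\psi\varphi$ and $E'=\ker\psi$. By the two propositions, $g$ has finite cokernel, and the maps $\Sh(A)\to E'\leftarrow\ker g$ have finite kernels and cokernels. They define the sequence of Theorem \ref{euler}.

The group $\BB/(S+\II)$ has order $[\BB:\II]/[S:S_0]$. Therefore Propositions \ref{second} and \ref{first} give
$$\ind(\Sh(A)\to E')=\frac{\prod_v\beta_v}{[S:S_0]\,|D_2|},\qquad
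|\coker\psi|=\frac{\beta}{[S:S_0]},\qquad
\ind\varphi=\frac{\delta\,|D_1|}{\prod_v\delta_v}.$$
The exact sequence
$$0\to\ker\varphi\to\ker g\to E'\to\coker\varphi\to\coker g\to\coker\psi\to0$$
shows that $|\coker g|$ divides $\beta\delta$, and that
$$\ind(\ker g\to E')\cdot|\coker g|=\ind\varphi\cdot|\coker\psi| .$$
Hence the Euler characteristic is
$$\chi=\frac{\ind(\Sh(A)\to E')}{\ind\varphi\cdot|\coker\psi|}
=\frac{\prod_v\beta_v\delta_v}{|D_1|\,|D_2|\,\beta\delta}.$$
In view of \eqref{alphagamma}, this proves Theorem \ref{euler}, and with it Theorem \ref{order}. \qed

\section{Other consequences}
We begin with the finiteness statement needed for Theorem \ref{finite}. The Lefschetz argument in its proof is of the kind developed in \cite{cz} and \cite[Ch.~9]{majumder}.

\begin{proposition}\label{cofinite}
The group $\Brn[l]$ is finite for every prime $l$.
\end{proposition}

\begin{proof}
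If $l\neq p$, choose a regular scheme $\U$ of finite type over $\Z[1/l]$ with function field $K(X)$. By purity $\Brn[l]$ is contained in $\Br(\U)[l]$, which is a quotient of the finite group $H^2(\U,\mu_l)$.

Let $l=p$. On a smooth variety $Y$ over $K$ or over $\F_p$, let $\Omega$ be the locally free sheaf of absolute differential $1$-forms. Let $\mathcal B\subseteq\mathcal Z$ be the sheaves of exact and closed forms, and let $\nu=\Gm/p$. We have the standard exact sequences of \'etale sheaves
\begin{gather*}
0\to\OO\to\OO\stackrel{d}{\to}\mathcal B\to0,\qquad
0\to\mathcal B\to\mathcal Z\stackrel{C}{\to}\Omega\to0,\\
0\to\nu\to\mathcal Z\stackrel{1-C}{\longrightarrow}\Omega\to0,
\end{gather*}
as well as the exact sequence
\begin{equation}\label{kummer}
0\to\Pic(Y)/p\to H^1(Y,\nu)\to\Br(Y)[p]\to0 .
\end{equation}

If $d\leq2$, then $K(X)$ has a smooth proper model $\X$ over $\F_p$ by \cite{cp}. Coherent cohomology groups of $\X$ are finite. By the sequences above, $H^1(\X,\nu)$ and $\Brn[p]=\Br(\X)[p]$ are finite.

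If $d\geq3$, let $Y\subset X$ be a smooth hypersurface section of large degree. Then the sheaves $\OO_X(-Y)$, $\OO_X(-2Y)$ and $\Omega_X(-Y)$ have no cohomology in degrees $\leq2$. For each of the sheaves $\mathcal F=\OO,\Omega,\mathcal B,\mathcal Z,\nu$, let $H^i(X,Y;\mathcal F)$ be the cohomology of the fiber of $R\Gamma(X,\mathcal F_X)\to R\Gamma(Y,\mathcal F_Y)$. We have $H^i(X,Y;\OO)=0$ for $i\leq2$. The kernel of the surjection $\Omega_X\to\Omega_Y$ is an extension of $\OO_X(-Y)/\OO_X(-2Y)$ by $\Omega_X(-Y)$, so $H^i(X,Y;\Omega)=0$ for $i\leq1$. The three sequences now give, in turn, the vanishing of $H^1(X,Y;\mathcal B)$, $H^1(X,Y;\mathcal Z)$ and $H^1(X,Y;\nu)$.

Thus $H^1(X,\nu)\to H^1(Y,\nu)$ is injective. By \eqref{kummer}, the kernel of $\Br(X)[p]\to\Br(Y)[p]$ is a subquotient of the finite group $\Pic(Y)/p$. By Theorem \ref{nr}, restriction maps $\Brn(K(X))$ to $\Brn(K(Y))$, and we conclude by induction on $d$.
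\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We use the following results of Li and Qin \cite[Thm.~1.2, Cor.~1.3, Cor.~1.4]{lq}, whose prime-to-$p$ parts go back to the work cited there. \emph{The cokernel of $\Brn\to\Br(X^s)^G$ has finite exponent. If $p>0$, then $\Br(X^s)^G$ has finite exponent if and only if Tate's conjecture for divisors holds for $X$.}

By Proposition \ref{cofinite}, each $\Brn\{l\}$ is the sum of a finite group and finitely many copies of $\Q_l/\Z_l$. The same is true for $N$, because $\Brn\to N$ has finite cokernel. In particular, a subgroup of $N$ of finite exponent is finite. This applies to the kernel of $N\to\Br(X^s)^G$, which embeds into $H^1(K,\NS)$. The cokernel of this map has finite exponent, since $\Brn\to\Br(X^s)^G$ factors through $N$. Consequently $N$ is finite if and only if $\Br(X^s)^G$ has finite exponent. The remaining assertions follow from the second quoted result and Theorem \ref{order}.
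\end{proof}

We now describe $N$ more explicitly. Put $Q=\Br(X)/\Br_{1/2}(X)$.

\begin{proposition}\label{describeN}
1) If $K$ has no real places, there is an exact sequence
$$0\to H^1(K,\NS)\to Q\to\Br(X^s)^G\to H^2(K,\NS).$$

2) Let $l\neq p$ be a prime not dividing the order of the torsion subgroup of $\NS$, with $l$ odd if $K$ has a real place. Then
$$Q\{l\}\cong\coker\big(\Pic(X)\otimes\Q_l/\Z_l\to H^2(X^s,\Q_l/\Z_l(1))^G\big),$$
and this group is orthogonal to $T_v$ at every place $v\nmid l$ of good reduction.

3) If $v$ is finite and $\X_v$ is a regular proper model of $X_v$ over $\OO_v$, then the annihilator of $T_v$ in $\Br(X_v)$ is $\Br(\X_v)+\Br_{1/2}(X_v)$.
\end{proposition}

\begin{proof}
The group $H^2(K,A)$ vanishes if $K$ has no real places, and it is killed by $2$ in general \cite[I~6.24, 6.26]{adt}, \cite{gt2}.

1) By this vanishing and \eqref{hs}, we have $\Br_1(X)/\Br_{1/2}(X)=H^1(K,\NS)$, and $H^2(K,\Pic(X^s))$ injects into $H^2(K,\NS)$. Since $H^3(K,\Gm)=0$, the image of $\Br(X)$ in $\Br(X^s)^G$ is the kernel of the differential to $H^2(K,\Pic(X^s))$.

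2) Let $\Lambda=\Q_l/\Z_l(1)$. By hypothesis $H^1(X^s,\Lambda)=A(K^s)\{l\}$. We have $H^2(K,A\{l\})=H^2(K,A)\{l\}=0$ and $H^3(K,\Lambda)=0$. So the Hochschild-Serre spectral sequence shows that $H^2(X,\Lambda)\to H^2(X^s,\Lambda)^G$ is surjective, and that its kernel is an extension of $H^1(K,A\{l\})$ by the image of $\Br(K)\{l\}$. As $H^1(K,A\{l\})$ surjects onto $H^1(K,A)\{l\}$, the image of this kernel in $\Br(X)$ is $\Br_{1/2}(X)\{l\}$. The formula for $Q\{l\}$ now follows from the Kummer sequence.

Let $\X_v$ be a smooth proper model at $v\nmid l$. By smooth and proper base change, and because the residue field has cohomological dimension one, $H^2(\X_v,\Lambda)$ surjects onto the $\Gal(K_v^s/K_v)$-invariants of $H^2(X^s,\Lambda)$. Hence $\Br(X_v)\{l\}\subseteq\Br(\X_v)+\Br_{1/2}(X_v)$, and both summands are orthogonal to $T_v$.

3) Let $b$ be orthogonal to $T_v$. By Proposition \ref{local} and local duality, its character on $I_v$ is given by some $h\in H^1(K_v,A)$. After subtracting a suitable lift of $h$, the class $b$ is orthogonal to $Z_v$. By Proposition \ref{unram} it then extends to the complement in $\X_v$ of the singular locus of the reduced special fiber, and by purity it extends to $\X_v$. The other inclusion is clear.
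\end{proof}

\begin{proof}[Proof of Proposition \ref{classical}]
The number $\beta_{\rm cl}$ is finite, because the image of $\CH_0(X)^0$ in $B(K)$ contains the subgroup $\pi(J'(K))$ of finite index. We have $S=B(K)^\wedge$, so the closure $S_2\subseteq S$ of the image of $\CH_0(X)^0$ has index $\beta_{\rm cl}$. Global zero-cycles are orthogonal to $\Br(X)$, and $S_1$ is closed by the proof of Proposition \ref{second}. Hence $\delta\,|\,\delta_{\rm cl}$ and $S_2\subseteq S_1$.

Assume that \eqref{conjE} is exact, and fix a finite place $v_0$. A class $c\in\Br(K_{v_0})$ of order $\delta_{\rm cl}$ pairs to zero with $\CH_0(X)$. So there is $b\in\Br(X)$ with $\langle b,z\rangle=\deg z_{v_0}\cdot\inv_{v_0}c$ for all $z\in\prod_vZ_v$. Therefore every unobstructed integer is divisible by $\delta_{\rm cl}$.

Next let $h=(h_v)\in\bigoplus_vH^1(K_v,A)=\BB^*$ vanish on $S_2$. Choose lifts $b_v$ of the $h_v$, almost all zero. The character of $\CH_0(X)$ defined by $(b_v)$ factors through the degree, so we can make it vanish by adding a constant class to $b_{v_0}$. By exactness there is $b\in\Br(X)$ with $\langle b,z\rangle=\langle h,\alb z\rangle$ for all $z\in\prod_vZ_v^0$. Hence $h$ vanishes on $S_1$. This shows that $S_1=S_2$.

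If $d=1$, then $N=0$, so $\Br(\X)$ is finite. The complex \eqref{conjE} is then exact by \cite[Thm.~1.2]{gsurface}, which rests on \cite{saito}. Since $A=B$ and $\CH_0(X)=\Pic(X)$, we get $\beta=\alpha$, $\beta_v=\alpha_v$ and $\gamma=\delta=\delta_{\rm cl}$. This gives \eqref{curveformula}.
\end{proof}

For example, let $K$ have no real places, and let $X$ be an abelian variety such that $\Brn$ is finite. Then all correction terms except $\gamma$ are trivial, and the formula reads
$$|\Brn|\cdot\gamma=|\Sh(X^t)|\cdot|N| .$$

Finally, we explain why the unconditional Theorem \ref{euler} uses $\delta$ and not the index. Let $K$ be a totally imaginary number field, and let $X$ be a torsor under $B$ whose class lies in the maximal divisible subgroup of $\Sh(B)$. By \cite{manin} and \cite{creutz}, $X$ has an adelic point orthogonal to $\Br(X)$, so $\delta=1$. On the other hand, $\delta_{\rm cl}=1$ only if the torsor is trivial. The equality $\delta=\delta_{\rm cl}$ for all $X$ would therefore imply that the groups $\Sh(B)\{l\}$ are finite for all abelian varieties $B$ over $K$.

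\end{document}
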